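# The innovations conjecture of nonlinear filtering: a sharp Lipschitz threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Frost–Kailath conjecture asserts that the innovation process generates the observation filtration. We prove it for every signal that is independent of the noise and has almost surely finite energy, with no moment assumption. With feedback, we prove it when the signal is Lipschitz in the observation with an integrable random Lipschitz constant. We also prove it for degenerate diffusions with Lipschitz coefficients, an unbounded sensor and a bounded correlation coefficient. Finally, we show that it fails for a constant signal seen through a bounded $C^\infty$ sensor. This sensor is globally $\alpha$-Hölder for every $\alpha<1$, and its Lipschitz constant has all moments of order $p<1$.

## 1. Introduction

Fix $T<\infty$. All filtrations are augmented in the usual way. Let $W$ be a $d$-dimensional $(\mathcal F_t)$-Brownian motion, let $H$ be progressively measurable, and suppose we observe

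$$Y_t=\int_0^tH_s\,ds+W_t,\qquad \int_0^T|H_s|^2ds<\infty\ \text{ a.s.}\tag{1}$$

The *innovation* $I$ is the martingale part of $Y$ in its own filtration. It is an $\mathcal F^Y$-Brownian motion. When $E\int_0^T|H_s|ds<\infty$, it is given by

$$I_t=Y_t-\int_0^tE[H_s\mid\mathcal F^Y_s]\,ds .$$

The innovations problem of Frost [7] and Kailath [9] asks whether $\mathcal F^I_t=\mathcal F^Y_t$ for all $t$.

### Previous results

*Independent signals.* Clark [5] proved the conjecture for bounded $H$ independent of $W$. Allinger and Mitter [1] weakened boundedness to $E\int_0^T|H_s|^2ds<\infty$. To my knowledge this has remained the best general condition.

*Correlated diffusions.* Krylov [10] proved the conjecture for nondegenerate diffusions with regular coefficients, and Purtukhia [18] treated degenerate ones with more than Lipschitz regularity. Heunis and Lucic [8] proved it for a class of signals conditioned by the observations. In [11], Krylov suggests without proof that Lipschitz continuity should suffice in the nondegenerate case.

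*Criteria and counterexamples.* Üstünel [20] and Lassalle [13] gave necessary and sufficient conditions in terms of entropy and spectral measures. Tsirelson's equation [19] disproves the conjecture for general path-dependent drifts (see Beneš [3]), as do singular Markov drifts such as those in [16]. In these examples nothing is hidden: $I=W$, and the observation equation itself has no strong solution.

### New results

Let $\mathcal C=C_0([0,T];\mathbb R^d)$, with Wiener measure $\mathbb W$. Let $\theta$ be an $\mathcal F_0$-measurable random element of a standard Borel space $\Theta$, with law $\mu$. A Borel function $h_t(x,y)$ on $[0,T]\times\Theta\times\mathcal C$ is *nonanticipative* if it depends on $y$ only through $y|_{[0,t]}$.

**Theorem 1.** *Assume (1). Then $\mathcal F^I_t=\mathcal F^Y_t$ for all $t$ in each of the following cases.*

*(i) $H$ is independent of $W$.*

*(ii) $H_t=h_t(\theta,Y)$, where $h$ is nonanticipative and*

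$$|h_t(x,y')-h_t(x,y)|\le K(x)\sup_{s\le t}|y'_s-y_s|,\qquad EK(\theta)<\infty .$$

No moment of $H$ is assumed. Finite energy cannot be dropped: if $H_t=\theta t^{-1/2}$ for a random sign $\theta$, then $\int_\varepsilon^ts^{-1/2}dY_s/\log(t/\varepsilon)\to\theta$ in $L^2$. Thus $Y$ reveals $\theta$ immediately, while $I=W$ does not reveal it.

Next let $(B,W)$ be a standard Brownian motion independent of $X_0$. Let $Z=(X,Y)$ solve, on $[0,T]$,

$$dX=b(t,Z)dt+\sigma(t,Z)dB+\rho(t,Z)dW,\qquad dY=h(t,Z)dt+dW,\quad Y_0=0.\tag{2}$$

The coefficients are Borel and bounded on $[0,T]\times\{0\}$. "Lipschitz" means globally Lipschitz in $z$, uniformly in $t$.

**Theorem 2.** *Suppose that $\sigma,\rho,h$ are Lipschitz, and that*

$$\big|b(t,z')-b(t,z)-\rho(t,z')\big(h(t,z')-h(t,z)\big)\big|\le C|z'-z|,\qquad E\Big(\int_0^T|\rho(t,Z_t)|^2dt\Big)^{1/2}<\infty .\tag{3}$$

*Then $\mathcal F^I_t=\mathcal F^Y_t$ for all $t$.*

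Condition (3) holds in the following two cases.

* (a) $b$ is Lipschitz and $\rho$ is bounded. Here $b,\sigma,h$ may be unbounded, $\sigma$ may degenerate, and the law of $X_0$ is arbitrary.
* (b) $dX=\tilde b\,dt+\sigma\,dB+\rho\,dY$, with $\tilde b$ Lipschitz, $h$ bounded and $E|X_0|<\infty$.

Case (b) is the type of model studied in [8]. The main new case is (a). It confirms Krylov's suggestion without any nondegeneracy of the signal (Corollary 5).

**Theorem 3.** *There are a bounded $h\in C^\infty(\mathbb R^3)$ and an integer-valued random variable $X$, independent of a scalar Brownian motion $W$, with the following properties.*

1. *$h$ is globally $\alpha$-Hölder for every $\alpha\in(0,1)$.*
2. *$K(x)=\sup_{t,y}|\partial_yh(t,x,y)|$ is finite, and $EK(X)^p<\infty$ for every $p\in(0,1)$.*
3. *The unique strong solution of $dY_t=h(t,X,Y_t)dt+dW_t$, $Y_0=0$, satisfies $\mathcal F^I_t\ne\mathcal F^Y_t$ for every $t\in(0,T]$.*

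So the first moment in Theorem 1(ii) cannot be replaced by any lower moment. Nor can the Lipschitz condition in Theorem 2 be replaced by smoothness and Hölder continuity combined.

### Method

Our normalization of the filter resembles the device that Ceci and Colaneri [4] use to transfer uniqueness between the Zakai and Kushner–Stratonovich equations (see also Kurtz and Ocone [12]). There one changes measure on the observation filtration only. A competing solution of the nonlinear equation is then a solution of the linear equation divided by a scalar stochastic exponential, its total mass.

In [4] the competing solutions share the observation. Here they share only the innovation, as in the Yamada–Watanabe approach of [1, 8]. The new step is that we do not estimate the difference of the two conditional means. We use only that both filters have mass one, and expand this identity to first order at the moment the two observations separate.

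## 2. Two filters with the same innovation

We use three standard facts.

**(F1)** [14, §§7.1–7.2] Under (1), the law of $Y$ is absolutely continuous with respect to $\mathbb W$. If $H_t=h_t(Y)$ is nonanticipative and also $\int_0^T|h_t(y)|^2dt<\infty$ for $\mathbb W$-a.e. $y$, the two laws are equivalent, with density $\exp(\int_0^Th\cdot dy-\frac12\int_0^T|h|^2dt)$. We apply this conditionally on $\theta$.

**(F2)** Stochastic integrals are preserved by absolutely continuous changes of measure. They do not depend on the filtration, provided the integrand is progressive and the integrator is a continuous semimartingale. Thus identities obtained under $\mu\otimes\mathbb W$ can be evaluated at a pair $(\theta,Y)$ whose law is absolutely continuous with respect to it.

**(F3)** [21] Let $(Y,I)$ and $(Y',I)$ be copies of the observation–innovation pair that are conditionally independent given $I$. Then $I$ is a Brownian motion for their joint filtration. If $Y=Y'$ a.s., then $Y$ is $\mathcal F^I$-adapted. Both statements hold because the conditional law of $Y|_{[0,t]}$ given $I$ depends only on $I|_{[0,t]}$.

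Throughout Sections 2 and 3 we assume:

**(M)** Equation (1) holds with $H_t=h_t(\theta,Y)$, where $h$ is nonanticipative and $\int_0^T|h_t(x,y)|^2dt<\infty$ for $\mu\otimes\mathbb W$-a.e. $(x,y)$.

By (F1), the law of $(\theta,Y)$ has density $L_T>0$ with respect to $\mu\otimes\mathbb W$, where

$$L_t(x,y)=\exp\Big(\int_0^th_s(x,y)\cdot dy_s-\frac12\int_0^t|h_s(x,y)|^2ds\Big).$$

The measure $L_t(x,y)\mu(dx)$ is the unnormalized filter of $\theta$. Its mass $\Lambda_t(y)=\int L_t(x,y)\mu(dx)$ is a strictly positive $\mathbb W$-martingale. By martingale representation,

$$\Lambda_t(y)=\exp\Big(\int_0^ta_s(y)\cdot dy_s-\frac12\int_0^t|a_s(y)|^2ds\Big)$$

for a nonanticipative $a$ of a.s. finite energy. The law of $Y$ is $\Lambda_T\mathbb W$, so Girsanov's theorem identifies the innovation:

$$dY_t=a_t(Y)dt+dI_t.$$

Now take $(Y,Y',I)$ as in (F3), on a space $(\Omega,P)$ with joint filtration $(\mathcal G_t)$. Equip $\Omega\times\Theta$ with the measure $\bar P=P\otimes\mu$ and the filtration $\mathcal G_t\vee\sigma(\theta)$, where $\theta$ is now the second coordinate. Put

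$$H=h(\theta,Y),\quad H'=h(\theta,Y'),\quad a=a(Y),\quad a'=a(Y'),\qquad D=H'-H,\quad k=a'-a .$$

All these processes have a.s. finite energy, and $Y'_t-Y_t=\int_0^tk_s\,ds$. Writing $\mathcal E$ for the stochastic exponential, the densities of the two normalized filters are

$$p_t=\frac{L_t(\theta,Y)}{\Lambda_t(Y)}=\mathcal E\Big(\int(H-a)\cdot dI\Big)_t,\qquad p'_t=\frac{L_t(\theta,Y')}{\Lambda_t(Y')}=\mathcal E\Big(\int(H'-a')\cdot dI\Big)_t .$$

Both filters have mass one:

$$\bar E[p_T\mid\mathcal G_T]=\bar E[p'_T\mid\mathcal G_T]=1.\tag{4}$$

In particular, $p$ and $p'$ are true martingales.

Let $Q=p_T\bar P$. Then $Q$ is equivalent to $\bar P$ and agrees with $P$ on $\mathcal G_T$. Under $Q$ the pair $(\theta,Y)$ has its original law, and

$$W_t:=I_t-\int_0^t(H_s-a_s)ds=Y_t-\int_0^tH_s\,ds$$

is a Brownian motion. Dividing the two exponentials gives

$$R_t:=p'_t/p_t=\mathcal E\Big(\int(D-k)\cdot dW\Big)_t .\tag{5}$$

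Let $S\le T$ be a $\mathcal G$-stopping time, and let $F$ be bounded and $\mathcal G_S$-measurable. Optional sampling and (4) give

$$E_Q[(R_S-1)F]=\bar E[(p'_S-p_S)F]=\bar E[(p'_T-p_T)F]=0.\tag{6}$$

## 3. The separation lemma

For $0<\varepsilon\le1$, define

$$\tau=\inf\Big\{t:\int_0^t|k|^2ds>0\Big\}\wedge T,\qquad \tau_\varepsilon=\inf\Big\{t:\int_0^t|k|^2ds\ge\varepsilon^2\Big\}\wedge T,$$

$$\Delta_\varepsilon=\Big(\int_0^{\tau_\varepsilon}|D|^2ds\Big)^{1/2}.$$

Then $k=0$ a.e. on $[0,\tau]$, and $\tau_\varepsilon\downarrow\tau$ as $\varepsilon\downarrow0$.

**Lemma 4.** *Assume (M). If $E_Q[\Delta_\varepsilon\wedge1]=o(\varepsilon)$, then $Y=Y'$ a.s. Hence $\mathcal F^I_t=\mathcal F^Y_t$ for all $t$.*

*Proof.* All expectations are under $Q$. Set

$$M_\varepsilon=\frac1\varepsilon\int_0^{\tau_\varepsilon}k\cdot dW,\qquad N_\varepsilon=\frac1\varepsilon\int_0^{\tau_\varepsilon}k\cdot dI .$$

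Under $Q$, the process $I$ is still a $\mathcal G$-Brownian motion. So each of these variables is, in the appropriate filtration, the terminal value of a continuous martingale with bracket at most $1$. Both families are therefore bounded in $L^4$. By Cauchy–Schwarz,

$$|M_\varepsilon-N_\varepsilon|\le\Big(\int_\tau^{\tau_\varepsilon}|H-a|^2ds\Big)^{1/2}\longrightarrow0\quad\text{a.s.}$$

Consequently, although $H$ may have no moments,

$$E|M_\varepsilon-N_\varepsilon|\to0.\tag{7}$$

We next show that

$$E|R_{\tau_\varepsilon}-1+\varepsilon M_\varepsilon|=o(\varepsilon).\tag{8}$$

Let $R^\circ_t=\mathcal E(-\int k\cdot dW)_{t\wedge\tau_\varepsilon}$. This is a martingale with $E(R^\circ_T)^2\le e^{\varepsilon^2}$. By Doob's inequality, $E\sup_t|R_t^\circ-1|^2\le8\varepsilon^2$. Hence

$$R^\circ_T-1+\varepsilon M_\varepsilon=-\int_0^{\tau_\varepsilon}(R^\circ-1)\,k\cdot dW$$

has $L^2$ norm at most $\sqrt8\,\varepsilon^2$.

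It remains to compare $R_{\tau_\varepsilon}$ with $R_T^\circ$. Put $f=(1-R_{\tau_\varepsilon}/R^\circ_T)_+\in[0,1]$. Since $ER_{\tau_\varepsilon}=1=ER^\circ_T$,

$$\tfrac12E|R_{\tau_\varepsilon}-R_T^\circ|=E[R_T^\circ f]\le2Ef+E(R_T^\circ-2)_+\le2Ef+8\varepsilon^2 .$$

The last step uses $(r-2)_+\le(r-1)^2$. By (5),

$$f\le1\wedge\Big|\log\frac{R_{\tau_\varepsilon}}{R_T^\circ}\Big|\le1\wedge\Big(\Big|\int_0^{\tau_\varepsilon}D\cdot dW\Big|+\varepsilon\Delta_\varepsilon+\tfrac12\Delta_\varepsilon^2\Big).$$

On $\{\Delta_\varepsilon\ge1\}$ we use $f\le1$. On $\{\Delta_\varepsilon<1\}$, the stochastic integral is unchanged if we stop it when its bracket reaches $1$. The Burkholder–Davis–Gundy (BDG) inequality therefore gives $Ef\le CE[\Delta_\varepsilon\wedge1]=o(\varepsilon)$. This proves (8).

Apply (6) with $S=\tau_\varepsilon$ and $F=\operatorname{sign}N_\varepsilon$. By (7) and (8),

$$0=\varepsilon^{-1}E\big[(R_{\tau_\varepsilon}-1)\operatorname{sign}N_\varepsilon\big]=-E|N_\varepsilon|+o(1).$$

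Together with the $L^4$ bound, this gives $EN_\varepsilon^2\to0$. On the other hand,

$$EN_\varepsilon^2=E\Big[1\wedge\varepsilon^{-2}\int_0^T|k|^2ds\Big]\longrightarrow P\Big(\int_0^T|k|^2ds>0\Big).$$

Thus $k=0$ a.e. and $Y=Y'$. The last assertion follows from (F3). ∎

## 4. The positive results

### Proof of Theorem 1

In case (ii), the Lipschitz condition and (1) give $\int_0^T|h_t(\theta,0)|^2dt<\infty$ a.s. A second use of the Lipschitz condition gives (M). Moreover,

$$\sup_{t\le\tau_\varepsilon}|Y'_t-Y_t|\le\varepsilon\sqrt{\tau_\varepsilon-\tau},\qquad\text{so}\qquad \Delta_\varepsilon/\varepsilon\le\sqrt T\,K(\theta)\sqrt{\tau_\varepsilon-\tau}.$$

Under $Q$ the variable $\theta$ has law $\mu$. Dominated convergence gives $E_Q\Delta_\varepsilon=o(\varepsilon)$, and Lemma 4 applies.

In case (i), take $\theta=H\in\Theta=L^2([0,T];\mathbb R^d)$ and the filtration $\sigma(\theta)\vee\mathcal F^W_t$. Let $h_t(x)=\lim_n n\int_{(t-1/n)_+}^tx_s\,ds$ where this limit exists, and $h_t(x)=0$ elsewhere. This is case (ii) with $K=0$. ∎

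### Proof of Theorem 2

We suppress $t$ in the coefficients. Put $\tilde b=b-\rho h$. Then

$$\tilde b(z')-\tilde b(z)=\big[b(z')-b(z)-\rho(z')(h(z')-h(z))\big]-(\rho(z')-\rho(z))h(z).$$

By (3), $\tilde b$ is locally Lipschitz. Taking $z=0$ shows that it has linear growth. In particular $b$ is locally Lipschitz, so $Z$ is a strong solution of (2).

Set $\theta=(X_0,B)$ and $\mathcal F_t=\sigma(\theta)\vee\mathcal F^W_t$. Under $\mu\otimes\mathbb W$, the equation

$$dX=\tilde b(X,y_t)dt+\sigma(X,y_t)dB+\rho(X,y_t)dy_t\tag{9}$$

has a unique global strong solution $\Phi_t(\theta,y)$, nonanticipative in $(B,y)$. By (F1), (F2) and pathwise uniqueness for (9), the signal is $X=\Phi(\theta,Y)$. Thus (M) holds with $h_t(\theta,y)=h(t,\Phi_t(\theta,y),y_t)$.

On the product space of Section 2, let $X=\Phi(\theta,Y)$, $X'=\Phi(\theta,Y')$, $Z=(X,Y)$ and $Z'=(X',Y')$. We work in the smaller filtration $\mathcal G_t\vee\sigma(X_0,B_s:s\le t)$. In it, $(B,I)$ is a $\bar P$-Brownian motion and $p$ is a martingale driven by $I$ alone. Hence $(B,W)$ is a $Q$-Brownian motion.

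Substituting $dY=h(Z)dt+dW$ and $dY'=dY+k\,dt$ in (9) gives

$$\begin{aligned}d(X'-X)={}&\big[b(Z')-b(Z)-\rho(Z')(h(Z')-h(Z))\big]dt+\rho(Z')k\,dt\\&+(\sigma(Z')-\sigma(Z))dB+(\rho(Z')-\rho(Z))dW .\end{aligned}$$

Let $\lambda_j$ be the first time that $|Z'-Z|$ reaches $j$. Define

$$S_t=\sup_{s\le t\wedge\tau_\varepsilon\wedge\lambda_j}|Z'_s-Z_s|,\qquad r_\varepsilon=\Big(\int_\tau^{\tau_\varepsilon}(1+|\rho(Z_s)|)^2ds\Big)^{1/2}.$$

Since $|\rho(Z')|\le|\rho(Z)|+C|Z'-Z|$, the terms containing $k$ in $X'-X$ and $Y'-Y$ contribute at most $\varepsilon r_\varepsilon+C\varepsilon S_t$ to $S_t$. By (3), the other drift contributes at most $C\int_0^tS_s\,ds$. By BDG, the martingale terms contribute in expectation at most

$$CE_Q\Big(S_t\int_0^tS_s\,ds\Big)^{1/2}\le\tfrac14E_QS_t+C'\int_0^tE_QS_s\,ds .$$

For small $\varepsilon$, Gronwall's lemma yields $E_QS_T\le C\varepsilon E_Qr_\varepsilon$, uniformly in $j$. Let $j\to\infty$. Since $h$ is Lipschitz,

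$$E_Q\Delta_\varepsilon\le C\varepsilon E_Qr_\varepsilon .$$

Under $Q$ the process $Z$ has its original law. So (3) and dominated convergence give $E_Qr_\varepsilon\to0$, and Lemma 4 applies. ∎

**Corollary 5.** *Let $w$ be a Brownian motion independent of $(x_0,y_0)$, and let*

$$dx=b(t,x,y)dt+\Sigma(t,x,y)dw,\qquad dy=f(t,x,y)dt+\kappa(t,y)dw .$$

*Assume that the coefficients are bounded and Lipschitz, and that $\kappa\kappa^{\top}$ is uniformly positive definite. Put $\Psi=(\kappa\kappa^\top)^{-1/2}$ and $I=\int\Psi\,(dy-E[f\mid\mathcal F^y_t]dt)$. Then $\mathcal F^y_t=\sigma(y_0)\vee\mathcal F^I_t$.*

*Proof.* Let $J=\Psi\kappa$, so that $JJ^\top=\mathrm{Id}$. With an auxiliary independent Brownian motion $\tilde w$, set

$$dW=J\,dw,\qquad dB=(\mathrm{Id}-J^\top J)dw+J^\top d\tilde w .$$

By Lévy's theorem $(B,W)$ is a standard Brownian motion, and $dw=(\mathrm{Id}-J^\top J)dB+J^\top dW$.

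Hence $X=(x,y)$ and $Y=\int\Psi\,dy$ satisfy (2), with bounded Lipschitz coefficients and $h=\Psi f$. Since $dy=\Psi^{-1}(t,y)dY$, we have $\mathcal F^y_t=\sigma(y_0)\vee\mathcal F^Y_t$. Theorem 2, applied conditionally on $y_0$, shows that the law of $Y|_{[0,t]}$ given $(y_0,I|_{[0,t]})$ is a point mass. ∎

**Remark.** For correlated noise, the Kushner–Stratonovich equation driven by a prescribed Brownian motion is known, under suitable hypotheses, to have uniqueness in joint law [15, 17]. When Theorem 2 also applies, that joint law is carried by the graph of a function of $I$. Pathwise uniqueness follows.

## 5. The counterexample

As in Tsirelson's example [19], the construction uses infinitely many stages accumulating at time zero. As in Barlow's work [2], we disprove strong solvability by proving instability.

### Construction

For $n\ge1$ let

$$\delta_n=2^{-n},\quad N_n=2^{n(n+1)/2},\quad A_n=\frac{n^2}{\delta_n^4N_n},\quad q_n=\frac1{(e-1)\,n!},\quad \beta_n=\frac{A_n}{q_n}.$$

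Then $N_{n-1}=\delta_nN_n$ and $\beta_n=2^{O(n\log n)}/N_n$. Also $\beta_{n+1}/\beta_n\to0$, so $\sum_{j\ge n}\beta_j\le C\beta_n$.

Choose $\varphi\in C_c^\infty((0,1))$ with $\int\varphi^2=\frac12$. Choose $\chi\in C_c^\infty((-\frac12,\frac12))$ with $\chi(0)=1$. Set

$$\varphi_n(t)=\varphi\big((t-\delta_n)/\delta_n^4\big),\qquad \gamma_n(t,y)=\beta_n\varphi_n(t)\cos(N_ny),$$

$$h(t,x,y)=\sum_{n\ge1}\big(\chi(x-n)-\chi(x+n)\big)\big(1+\gamma_n(t,y)\big).$$

Let $P(X=n)=P(X=-n)=q_n/2$. Note that $\varphi_n$ is supported in $(\delta_n,\delta_n+\delta_n^4)\subset(\delta_n,\frac32\delta_n)$.

The summands have disjoint supports in $x$, and the sum is locally finite, so $h$ is smooth. The sequences $\beta_n\delta_n^{-4}$ and $\beta_nN_n^\alpha$ are bounded for every $\alpha<1$. This gives boundedness and assertion 1. For assertion 2,

$$EK(X)^p=\|\varphi\|_\infty^p\sum_nq_n^{1-p}(n^22^{4n})^p<\infty\qquad(0<p<1).$$

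For each $x$ the drift is Lipschitz in $y$, so the observation equation has a unique strong solution. It remains to prove that the filtrations differ.

### Step 1: the filter

Define

$$g(t,y)=1+\sum_nq_n\gamma_n(t,y)=1+\sum_nA_n\varphi_n(t)\cos(N_ny),$$

$$\xi_t=\int_0^tg(s,Y_s)dY_s,\qquad m_t=\tanh\xi_t .$$

We claim that the bounded process $a_t=E[h(t,X,Y_t)\mid\mathcal F^Y_t]$ satisfies

$$a_t=g(t,Y_t)m_t+e_t,\qquad \|e_t\|_p\le C_p\beta_n^2\quad(t\le2\delta_n,\ 1\le p<\infty).\tag{10}$$

Write $\gamma_j$ for $\gamma_j$ evaluated along $Y$, and put

$$\eta_j=\int_0^t\gamma_j\,dY,\qquad \zeta_j=\int_0^t(\gamma_j+\tfrac12\gamma_j^2)ds,\qquad r=\sup_j(|\gamma_j|+|\eta_j|+|\zeta_j|).$$

For $t\le2\delta_n$ these variables vanish when $j<n$. Since $Y$ has bounded drift, $\|r\|_p\le C_p\sum_{j\ge n}\beta_j\le C_p'\beta_n$.

The likelihood of $X=\pm j$ is $\exp(\pm(Y_t+\eta_j)-t/2-\zeta_j)$. With $F(u,v)=(1+u)\tanh(Y_t+v)$, Bayes' formula reads

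$$a_t=\sum_jw_jF(\gamma_j,\eta_j),\qquad w_j=\frac{q_j\exp(-\zeta_j)\cosh(Y_t+\eta_j)}{\sum_iq_i\exp(-\zeta_i)\cosh(Y_t+\eta_i)} .$$

We have $|\log(w_j/q_j)|\le2r$. Hence $\sum_j|w_j-q_j|\le\min(2,\exp(2r)-1)\le Cr$. Also $|F(\gamma_j,\eta_j)-F(0,0)|\le Cr$. Since both sets of weights sum to one, replacing $w_j$ by $q_j$ changes $a_t$ by at most $Cr^2$.

For bounded $u$, the second derivatives of $F$ are bounded. By Taylor's formula, $\sum_jq_jF(\gamma_j,\eta_j)$ is within $Cr^2$ of

$$F\Big(\sum_jq_j\gamma_j,\sum_jq_j\eta_j\Big)=g(t,Y_t)m_t .$$

This proves (10). We have therefore

$$dY=(gm+e)dt+dI,\qquad d\xi=g\,dY .\tag{11}$$

All coefficients in (11) are bounded. In particular, $\|\xi_t\|_p\le C_p\sqrt t$.

### Step 2: perturbing the innovation

Suppose that $\mathcal F^I_{t_0}=\mathcal F^Y_{t_0}$ for some $t_0>0$. Since $I$ is an $\mathcal F^Y$-Brownian motion,

$$Y_t=E[Y_t\mid\mathcal F^I_{t_0}]=E[Y_t\mid\mathcal F^I_t]\qquad(t\le t_0).$$

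So on $[0,t_0]$ the triple $(Y,\xi,e)$ is a nonanticipative functional of $I$.

Let $\ell$ be large. Let $\kappa$ be the function that equals $0$ before $\frac34\delta_\ell$, equals $\pi/N_\ell$ after $\delta_\ell$, and is linear in between. Define $(Y',\xi',e')$ by evaluating the same functional at $I+\kappa$. By the Cameron–Martin theorem and (F2), it solves (11) with $I+\kappa$ in place of $I$. Primes will denote quantities computed from this solution.

The squared Cameron–Martin norm of $\kappa$ is $4\pi^2/(N_\ell^2\delta_\ell)\to0$. So the densities of the laws of $I+\kappa$ are bounded in $L^2(\mathbb W)$. This has two consequences.

First, by Cauchy–Schwarz, $e'$ and $\xi'$ satisfy the same $L^p$ bounds as $e$ and $\xi$, with constants independent of $\ell$.

Second, approximating a measurable functional in probability by continuous ones gives, for each fixed $t\le t_0$,

$$Y'_t-Y_t\longrightarrow0\quad\text{in probability as }\ell\to\infty .\tag{12}$$

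We will contradict (12). Put $U=Y'-Y$ and $V=\xi'-\xi$. Then $m'-m=cV$, where

$$c=\int_0^1\operatorname{sech}^2(\xi+uV)\,du\in(0,1],\qquad 1-c\le\xi^2+\xi'^2.\tag{13}$$

For $n\le\ell$ with $\delta_n\le t_0$, define

$$x_n=N_nU_{\delta_n},\qquad v_n=N_n\delta_nV_{\delta_n},$$

$$E_n=\big\{|x_n|\le n^3,\ |v_n|\le n^3,\ |\sin(x_n/2)|\ge n^{-2}\big\}.$$

Before time $\frac34\delta_\ell$ we have $U=V=0$. On $[\frac34\delta_\ell,\delta_\ell]$ we have $g\equiv1$. There $U=V$ and $dU=cU\,dt+d\kappa+(e'-e)dt$. Thus

$$U_{\delta_\ell}=\int_{3\delta_\ell/4}^{\delta_\ell}\exp\Big(\int_s^{\delta_\ell}c_u\,du\Big)\big(d\kappa_s+(e'_s-e_s)ds\big).$$

Since $N_\ell\beta_\ell^2\to0$, we obtain $x_\ell\to\pi$ and $v_\ell\to0$ in probability. Therefore

$$P(E_\ell)\to1.\tag{14}$$

### Step 3: one stage of amplification

**Lemma 6.** *There is a constant $C$, independent of $n$ and $\ell$, such that*

$$P(E_n\setminus E_{n-1})\le Cn^{-2}\qquad(2\le n\le\ell,\ 2\delta_n\le t_0).$$

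*Proof.* Drop the index $n$ from $\delta,N,A,x$, and work on $[\delta,2\delta]$. There $\kappa$ is constant, so both solutions are driven by $I$.

In this proof, $Z=\mathcal O(r)$ means that $\|1_{E_n}Z\|_p\le C_pn^Cr$ for every finite $p\ge1$, with constants independent of $n$ and $\ell$. For a process, the bound applies to its supremum over the interval under discussion. Since $E_n\in\mathcal F^I_\delta$, the indicator can be moved inside stochastic integrals started at $\delta$.

*Averaging.* Let $F$ be a bounded Itô process with $dF=F^{(1)}dt+F^{(2)}dI$, where $\int|F^{(1)}|dt$ and $|F^{(2)}|$ are bounded. Itô's formula gives

$$d\big(F\exp(i\omega Y)\big)=\exp(i\omega Y)\big(dF+i\omega F\,dY+i\omega F^{(2)}dt-\tfrac12\omega^2F\,dt\big).$$

Solving for the last term and using BDG, we get

$$\Big\|\sup_{\delta\le t\le2\delta}\Big|\int_\delta^tF_s\exp(i\omega Y_s)ds\Big|\Big\|_p\le\frac{C_p}{\omega}\qquad(\omega\ge1).\tag{15}$$

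The same holds for $Y'$. The total variation of $\varphi_n$ does not depend on $n$. So (15) applies, with uniform constants, to $F=\varphi_nm$, $\varphi_nm'$ and $\varphi_n^2$.

*The difference equations.* On this interval $g=1+f$, where $f_t=A\varphi_n(t)\cos(NY_t)$. Equation (11) becomes

$$dY=(m+fm+e)dt+dI,\qquad d\xi=(m+2fm+f^2m+ge)dt+(1+f)dI .$$

By (15), $\int_\delta^\cdot fm\,ds=\mathcal O(A/N)$. The integrals of $f^2m$, $e$ and $ge$ are $\mathcal O(A^2+\beta_n^2)$. Each of $A/N$, $A^2$ and $\beta_n^2$ equals $2^{O(n\log n)}N^{-2}$, and is therefore at most $C\delta^2/N$. The same bounds hold for the primed solution. Subtracting,

$$U_t=U_\delta+\int_\delta^tcV\,ds+\mathcal O(\delta^2/N),\tag{16}$$

$$V_t=V_\delta+\int_\delta^tcV\,ds+M_t+\mathcal O(\delta^2/N),\tag{17}$$

where

$$M_t=A\int_\delta^t\varphi_n\big(\cos(NY')-\cos(NY)\big)dI .$$

After time $\delta+\delta^4$, the martingale $M$ is constant. Call its final value $M_*$.

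By BDG, $M=\mathcal O(A\delta^2)=\mathcal O(\delta^{-2}/N)$. The definition of $E_n$ gives $U_\delta=\mathcal O(1/N)$ and $V_\delta=\mathcal O(\delta^{-1}/N)$. Gronwall's lemma in (17), followed by (16), gives

$$V=\mathcal O(\delta^{-2}/N)\ \text{ on }[\delta,2\delta],\qquad NU-x=\mathcal O(\delta^2)\ \text{ on }[\delta,\delta+\delta^4].\tag{18}$$

*The variable $M_*$ is nearly Gaussian.* By (18) and BDG, replacing $NY'$ by $NY+x$ in $M_*$ causes an error $\mathcal O(A\delta^4)=\mathcal O(1/N)$. Hence

$$M_*=A\delta^2\sin(x/2)\,\Gamma+\mathcal O(1/N),\qquad \Gamma=-2\delta^{-2}\int_\delta^{2\delta}\varphi_n\sin(NY+x/2)\,dI .$$

By (15) and $\int\varphi^2=\frac12$, the total bracket of this integral is

$$\langle\Gamma\rangle=1-2\delta^{-4}\int_\delta^{2\delta}\varphi_n^2\cos(2NY+x)\,dt=1+\mathcal O(\delta^{-4}/N)=1+\mathcal O(\delta^2).$$

By the Dambis–Dubins–Schwarz theorem, on an extension of the space, $\Gamma=\tilde B_{\langle\Gamma\rangle}$ for a Brownian motion $\tilde B$ independent of $\mathcal F^I_\delta$. Put $G=\tilde B_1$. Applying BDG between the stopping times $\langle\Gamma\rangle\wedge1$ and $\langle\Gamma\rangle\vee1$ gives $\Gamma-G=\mathcal O(\delta)$. Therefore

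$$N\delta^2M_*=sG+\mathcal O(\delta),\qquad s:=n^2\sin(x/2).\tag{19}$$

*The end of the stage.* By (17) and (18),

$$V=M_*+\mathcal O(\delta^{-1}/N)\quad\text{on }[\delta+\delta^4,2\delta].$$

By (13), $\|1-c_t\|_p\le C_p\delta$. Hölder's inequality and (18) then give $\int_\delta^{2\delta}(1-c)V\,dt=\mathcal O(1/N)$. So (16) yields

$$U_{2\delta}=\delta M_*+\mathcal O(1/N).$$

Recall that $\delta_{n-1}=2\delta$ and $N_{n-1}=\delta N$. With (19), we conclude that

$$x_{n-1}=sG+\mathcal O(\delta),\qquad v_{n-1}=2sG+\mathcal O(\delta).\tag{20}$$

On $E_n$ we have $1\le|s|\le n^2$. The variable $G$ is standard normal and independent of $(s,1_{E_n})$. If $E_n$ occurs and $E_{n-1}$ does not, then at least one of the following happens.

* An error term in (20) exceeds $n^{-2}$ in absolute value. By Markov's inequality this has probability at most $Cn^C2^{-n}$.
* $2n^2|G|+1>(n-1)^3$. This has probability at most $Cn^{-2}$.
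* $|\sin(sG/2)|\le2(n-1)^{-2}$. For $|s|\ge1$, the density of $sG/2$ modulo $\pi$ is bounded by an absolute constant. So this too has probability at most $Cn^{-2}$.

Adding the three bounds proves the lemma. ∎

### Step 4: conclusion

Fix $n_0$ with $\delta_{n_0}\le t_0$ and $C\sum_{n>n_0}n^{-2}\le\frac14$. By (14) and Lemma 6, $P(E_{n_0})\ge\frac12$ for all large $\ell$. On $E_{n_0}$,

$$|Y'_{\delta_{n_0}}-Y_{\delta_{n_0}}|\ge\frac{2}{n_0^2N_{n_0}} .$$

This bound does not depend on $\ell$, which contradicts (12). Theorem 3 is proved. ∎

## References

1. D. F. Allinger and S. K. Mitter, New results on the innovations problem for non-linear filtering, *Stochastics* 4 (1981), 339–348.
2. M. T. Barlow, One-dimensional stochastic differential equations with no strong solution, *J. London Math. Soc.* 26 (1982), 335–347.
3. V. E. Beneš, Nonexistence of strong nonanticipating solutions to stochastic DEs: implications for functional DEs, filtering, and control, *Stochastic Process. Appl.* 5 (1977), 243–263.
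4. C. Ceci and K. Colaneri, The Zakai equation of nonlinear filtering for jump-diffusion observations: existence and uniqueness, arXiv:1210.4279.
5. J. M. C. Clark, Conditions for the one-to-one correspondence between an observation process and its innovation, technical report, Imperial College, 1969.
6. D. Revuz and M. Yor, *Continuous Martingales and Brownian Motion*, 3rd ed., Springer, 1999. (General reference for the stochastic calculus used here.)
7. P. Frost, *Estimation in Continuous-Time Nonlinear Systems*, dissertation, Stanford University, 1968.
8. A. J. Heunis and V. M. Lucic, On the innovations conjecture of nonlinear filtering with dependent data, *Electron. J. Probab.* 13 (2008), 2190–2216.
9. T. Kailath, Some extensions of the innovations theorem, *Bell System Tech. J.* 50 (1971), 1487–1494.
10. N. V. Krylov, On the coincidence of σ-algebras in the filtration problem for diffusion processes, *Teor. Veroyatnost. i Primenen.* 24 (1979), 771–780.
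11. N. V. Krylov, Filtering equations for partially observable diffusion processes with Lipschitz continuous coefficients, arXiv:0908.1935.
12. T. G. Kurtz and D. L. Ocone, Unique characterization of conditional distributions in nonlinear filtering, *Ann. Probab.* 16 (1988), 80–107.
13. R. Lassalle, Some applications of the Tsirelson spectral measures to noise filtering problems, arXiv:2307.00611.
14. R. S. Liptser and A. N. Shiryaev, *Statistics of Random Processes I*, 2nd ed., Springer, 2001.
15. V. M. Lucic and A. J. Heunis, On uniqueness of solutions for the stochastic differential equations of nonlinear filtering, *Ann. Appl. Probab.* 11 (2001), 182–209.
16. D. Luo and G. Zhao, Strong solvability and its failure for critical SDEs, arXiv:2610.41128.
17. M. Martini, Kolmogorov equations on spaces of measures associated to nonlinear filtering processes, arXiv:2107.11865.
18. O. G. Purtukhia, The innovation problem for degenerate diffusion processes (growing coefficients), *Uspekhi Mat. Nauk* 39 (1984), no. 4; as described in [11].
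19. B. S. Tsirelson, An example of a stochastic differential equation having no strong solution, *Theory Probab. Appl.* 20 (1975), 416–418.
20. A. S. Üstünel, Entropic solution of the innovation conjecture of T. Kailath, *Kyoto J. Math.* 55 (2015), 555–566.
21. T. Yamada and S. Watanabe, On the uniqueness of solutions of stochastic differential equations, *J. Math. Kyoto Univ.* 11 (1971), 155–167.
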